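\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\pmin}{p_{\min}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\ph}{\hat p}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Profit}{\mathrm{Profit}}

\title{A Rounding Proof of Optimal Liquidity Provision\\ in Automated Market Makers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automated market maker (AMM) commits to a schedule of trades before meeting a
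trader who may be better informed than it is. Milionis, Moallemi, and
Roughgarden showed that a monopolist maximizes its expected profit by quoting
one bid and one ask, located at roots of two virtual value functions. We give a
short proof of this theorem from the definition of incentive compatibility.
Rounding a buyer's report up to a grid can only help the market maker, and a
finite telescoping sum then bounds its profit by that of the best single quote.
That quote is also a monopoly price for a constant cost, which makes it a root
even if the market maker's belief update is discontinuous. The proof uses no
payment formula, virtual welfare identity, ironing, extreme points, or duality,
and it treats regular and irregular distributions alike. As by-products, we
recover the virtual welfare identity and remove the regularity assumption from
the result that adverse selection widens the spread.
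\end{abstract}

\section{Introduction}

\subsection{Market Makers and the No-Trade Gap}

A liquidity provider decides how much of a risky asset to offer at each price.
It may spread its liquidity over a continuum of prices, as a constant product
AMM does, or concentrate it in a few limit orders. It must also allow for
adverse selection, since a trader's wish to buy is evidence that the asset is
worth more than the provider thought.

Milionis, Moallemi, and Roughgarden~\cite{MMR} cast this decision as a mechanism
design problem. The market maker values the asset at $p_0$, receives a report
$\ph$ from a trader, and revises its value to $\pi(p_0,\ph)$. Their main theorem
says that two limit orders suffice.

\begin{inftheorem}[\cite{MMR}]
Among all incentive-compatible AMMs, expected profit is maximized by bidding for
the full quantity at one price $p_2\le p_0$ and offering the full quantity at
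one price $p_1\ge p_0$. Each of these prices is a root of a virtual value
function.
\end{inftheorem}

The interval $(p_2,p_1)$ is the \emph{no-trade gap}. Our aim is to prove this
theorem, in its full generality, with as little machinery as possible. The
formal statement is Theorem~\ref{thm:main}. Its proof needs linearity of
expectation and two facts from calculus: a continuous function on a compact
interval has a maximum, and a derivative vanishes at an interior maximum.

\subsection{The Noise Trading Case and an Overview of the General Proof}

Suppose first that reports carry no information, so that $\pi(p_0,\ph)=p_0$, and
let $F$ be their distribution function. Offering one unit at the price $t$ earns
$A(t)=(t-p_0)(1-F(t))$ in expectation. A finite ladder of limit orders, with
$w_k$ units at the price $t_k$ and at most one unit in total, earns
$\sum_k w_kA(t_k)\le\max A$. For ladders, then, the theorem is evident.

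Two observations extend this to all AMMs and all update rules. The first is that
\emph{a buyer who overbids does the market maker a favor}. By incentive
compatibility, the extra units cost the buyer at least their own valuation,
which is at least the market maker's. We may therefore round every buyer's
report up to a grid of mesh $\eps$. On the grid, the AMM is a ladder up to an
error of $\eps$ in the payment.

The second is that \emph{the update can be frozen at the optimum}. If $p_1$ is
the best ask, it remains the best ask when the update rule is replaced by the
constant $\pi(p_0,p_1)$. The frozen problem is smooth, and its first-order
condition says that $p_1$ is a root of the virtual value.

\subsection{Related Work}

\paragraph{AMMs.}
The proof in~\cite{MMR} starts from Myerson's payment formula~\cite{Myerson}. It
converts profit to virtual welfare by exchanging two integrals and integrating
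by parts, solves the case of monotone virtual values, and outlines an exchange
argument for the remaining case. Curry, Fan, and Parkes~\cite{CFP} extend the
model to several assets and certify optimal mechanisms by optimal transport
duality; their linearization differentiates both the density and the update
rule.

\paragraph{Posted prices.}
The optimality of a posted price against one buyer is due to
Myerson~\cite{Myerson} and Riley and Zeckhauser~\cite{RZ}, and
Samuelson~\cite{Samuelson} obtained its counterpart under adverse selection. The
shortest earlier route we know is the standard one that views a mechanism as a
mixture of posted prices; see~\cite{MV} and~\cite[Chapter~2]{Borgers} for its
extreme point form. Here it would express the profit from buyers as
$\int A\,dx$, where $x$ is the allocation rule, an expression that appears in
passing in~\cite{MMR}. That route is brief once the payment formula is granted.
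Written in full, it needs a proof of that formula for arbitrary monotone $x$
(see Apt and Heering~\cite{AH} on the care this takes), the Stieltjes measure
$dx$, and Fubini's theorem. It also leaves the root property to be proved, as
$A$ need not be differentiable. We owe the idea of averaging over posted prices
to this argument. Our simplification is to replace its three analytic
ingredients by the single line~\eqref{eq:round}.

\paragraph{Finite type spaces.}
Summing adjacent incentive constraints is standard when there are finitely many
types; see Vohra~\cite{Vohra}, Cai, Devanur, and Weinberg~\cite{CDW}, and, for a
recent comparison of a menu with a mixture of posted prices, Liu, Liu, and
Wang~\cite[Lemma~D.8]{LLW}. The second inequality in~\eqref{eq:round} is this
device. In~\cite{CDW}, continuous distributions are reached through a separate
approximation theorem that constructs a new mechanism. Here the first inequality
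in~\eqref{eq:round} does that job and accounts for adverse selection as well.

\section{Automated market makers}
\label{sec:amm}

We use the model of~\cite{MMR}. An AMM with current price $p_0$ consists of a
demand curve $g$ and a payment rule $y$, both defined on the positive prices. A
trader who reports $\ph$ receives $x(\ph)=g(p_0)-g(\ph)$ units of the risky asset
and pays $y(\ph)$ units of the num\'eraire. Negative values describe a sale by
the trader. Thus $x(p_0)=0$, and payments are normalized so that $y(p_0)=0$. We
identify the AMM with the pair $(x,y)$.

\begin{definition}[Incentive compatibility]
An AMM is \emph{incentive compatible} (IC) if
$p\,x(p)-y(p)\ge p\,x(\ph)-y(\ph)$ for every true belief $p$ and every report
$\ph$.
\end{definition}

For $s\le t$, the constraints that $s$ does not gain by reporting $t$, and $t$
does not gain by reporting $s$, read
\begin{equation}\label{eq:ic}
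s\,\bigl(x(t)-x(s)\bigr)\;\le\;y(t)-y(s)\;\le\;t\,\bigl(x(t)-x(s)\bigr).
\end{equation}
Comparing the outer terms shows that $x$ is non-decreasing. The left inequality
then shows that $y$ is too, so both are measurable and bounded on compact
intervals. We need nothing else about IC AMMs.

\section{Optimal liquidity provision via rounding}

\subsection{Bayesian model}
\label{sec:model}

The trader's belief $\ph$ has distribution function $F$ and a continuous,
positive density $f$ on $[\pmin,\pmax]$, where $\pmin<p_0<\pmax$.\footnote{If
$p_0$ is an endpoint, one side of the market has probability zero. The quote on
that side is $p_0$, which is a root of its virtual value function by direct
substitution. The proof for the other side is unchanged, and the indifferent
trader $\ph=p_0$ is assigned no trade.} We call an AMM \emph{feasible} if it is
IC and $|x|\le1$. Since $p_0$ is fixed, we abbreviate the update rule
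$\pi(p_0,p)$ to $\pi(p)$.

\begin{assumption}\label{ass:update}
The function $\pi$ is non-decreasing, and $\pi(p)$ lies weakly between $p_0$ and
$p$ for every $p$.
\end{assumption}

These conditions are among those of~\cite{MMR}, and they allow $\pi$ to jump. We
do not need the further condition $\E[\pi(\ph)]=p_0$ imposed there. The market
maker maximizes the expectation of
\[
\Profit(\ph)=y(\ph)-\pi(\ph)\,x(\ph)
\]
over feasible AMMs. The upper and lower virtual value functions are
\[
\phi_u(s)=s-\pi(s)-\frac{1-F(s)}{f(s)},
\qquad
\phi_l(s)=\pi(s)-s-\frac{F(s)}{f(s)}.
\]
A unit ask at $t\in[p_0,\pmax]$ and a unit bid at $t\in[\pmin,p_0]$ earn,
respectively,
\[
A(t)=\int_t^{\pmax}\bigl(t-\pi(s)\bigr)f(s)\,ds,
\qquad
B(t)=\int_{\pmin}^t\bigl(\pi(s)-t\bigr)f(s)\,ds.
\]
Both functions are continuous, so they attain their maxima on these intervals.

\subsection{Derivation of the optimal allocation rule}

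The following is the main theorem of~\cite[Section~3.3]{MMR}.

\begin{theorem}[Optimal allocation rule]\label{thm:main}
In the model of Section~\ref{sec:model}, let $p_1$ maximize $A$ and let $p_2$
maximize $B$. Then $p_2<p_0<p_1$ and $\phi_u(p_1)=\phi_l(p_2)=0$, and expected
profit is maximized over all feasible AMMs by
\[
\bigl(x^\star(\ph),\,y^\star(\ph)\bigr)=
\begin{cases}
(1,\;p_1), & \ph\ge p_1,\\
(0,\;0), & p_2<\ph<p_1,\\
(-1,\,-p_2), & \ph\le p_2.
\end{cases}
\]
\end{theorem}

\begin{proof}
\emph{Step 1: round the report up.}
Let $(x,y)$ be feasible. Take a grid $p_0=t_0<\dots<t_n=\pmax$ with gaps at most
$\eps$, and put $w_k=x(t_{k+1})-x(t_k)$ for $0\le k<n$. These weights are
non-negative and sum to $x(\pmax)\le1$. For $p\in(p_0,\pmax]$, let $\bar p$ be the
least grid point with $\bar p\ge p$. Then
\begin{equation}\label{eq:round}
\Profit(p)\;\le\;y(\bar p)-\pi(p)\,x(\bar p)
\;\le\sum_{k:\,t_k<p}w_k\bigl(t_k+\eps-\pi(p)\bigr).
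\end{equation}
The first inequality holds because
$y(\bar p)-y(p)\ge p\,(x(\bar p)-x(p))\ge\pi(p)\,(x(\bar p)-x(p))$, by the left
half of~\eqref{eq:ic}. The second holds because
$y(t_{k+1})-y(t_k)\le(t_k+\eps)w_k$ by the right half, and the increments of $x$
and $y$ telescope from $p_0$ to $\bar p$. Taking expectations, and noting that
$A(p_1)\ge A(\pmax)=0$, we get
\begin{equation}\label{eq:average}
\E\bigl[\Profit(\ph)\,\bone_{\ph>p_0}\bigr]
\;\le\;\sum_k w_kA(t_k)+\eps\;\le\;A(p_1)+\eps.
\end{equation}
As $\eps$ is arbitrary, traders above $p_0$ contribute at most $A(p_1)$.

\smallskip
\emph{Step 2: freeze the update.}
Put $c=\pi(p_1)\in[p_0,p_1]$, and for $t\in[p_0,\pmax]$ let
\[
M(t)=(t-c)\bigl(1-F(t)\bigr)=A(t)+\int_t^{\pmax}\bigl(\pi(s)-c\bigr)f(s)\,ds.
\]
The integrand is non-positive for $s<p_1$ and non-negative for $s>p_1$. So $p_1$
maximizes both terms on the right, and hence maximizes $M$. If $c<\pmax$, then $M$
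is positive exactly on $(c,\pmax)$. Thus $p_1$ lies in this open interval, and
$0=M'(p_1)=-f(p_1)\phi_u(p_1)$. If $c=\pmax$, then $p_1=\pmax$, and
$\phi_u(p_1)=0$ by substitution. In both cases $p_1>p_0$.

\smallskip
\emph{Step 3: combine the two sides.}
Negate all prices, updated values, and allocations, and keep the payments. This
preserves utilities, profits, and Assumption~\ref{ass:update}, and it turns $B$
into $A$ and $\phi_l$ into $\phi_u$. Steps 1 and 2 did not use the sign of
prices. They therefore show that traders below $p_0$ contribute at most $B(p_2)$,
that $\phi_l(p_2)=0$, and that $p_2<p_0$. So no feasible AMM earns more than
$A(p_1)+B(p_2)$.

The AMM $(x^\star,y^\star)$, with demand curve $g=2-x^\star$, earns exactly this
amount. It is IC because it gives a trader with belief $p$ the largest of the
three available utilities $p-p_1$, $0$, and $p_2-p$.
\end{proof}

\subsection{Uniqueness and virtual welfare}

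The proof is complete, and the rest of the paper records what else it gives. If
$A$ or $B$ has two maximizers, the average of the two resulting AMMs is also
optimal. The theorem of~\cite{MMR} must therefore be read, as above, as
describing \emph{an} optimal rule. Such ties are the only obstacle to uniqueness.

\begin{corollary}[Uniqueness]
If $A$ and $B$ each have a unique maximizer, then every optimal allocation rule
equals $x^\star$ on $[\pmin,\pmax]\setminus\{p_1,p_2\}$.
\end{corollary}

\begin{proof}
An optimal AMM $(x,y)$ must earn exactly $A(p_1)$ from traders above $p_0$. Let
$[s,t]\subseteq[p_0,\pmax]$ avoid $p_1$, so that $A\le A(p_1)-\delta$ on $[s,t]$
for some $\delta>0$. Apply the first inequality of~\eqref{eq:average} to grids
containing $s$ and $t$, and let $\eps\to0$:
\[
A(p_1)\le A(p_1)\,x(\pmax)-\delta\bigl(x(t)-x(s)\bigr).
\]
Hence $x(s)=x(t)$. Thus $x$ vanishes on $[p_0,p_1)$ and is constant on
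$(p_1,\pmax]$. If the latter interval is non-empty, then $A(p_1)>A(\pmax)=0$, and
the display forces $x(\pmax)=1$. The lower side follows by the reflection in
Step~3.
\end{proof}

The identity of~\cite[Section~3.2]{MMR}, on which the original proof rests,
comes from the same grid.

\begin{proposition}[Profit and virtual welfare]
Every feasible AMM satisfies
\[
\E[\Profit(\ph)]=\E\Bigl[\,|x(\ph)|\,
\bigl(\phi_u(\ph)\bone_{\ph\ge p_0}+\phi_l(\ph)\bone_{\ph\le p_0}\bigr)\Bigr].
\]
\end{proposition}

\begin{proof}
Since $s(1-F(s))$ has derivative $1-F(s)-sf(s)$, we have
$A(t)=\int_t^{\pmax}\phi_u(s)f(s)\,ds$. In the notation of Step~1,
$x(\bar p)=\sum_{t_k<p}w_k$, and the two halves of~\eqref{eq:ic} place
$y(\bar p)$ within $\eps$ of $\sum_{t_k<p}w_kt_k$. It follows that
$\int_{p_0}^{\pmax}(y(\bar p)-\pi(p)x(\bar p))f(p)\,dp$ is within $\eps$ of
\[
\sum_kw_kA(t_k)=\int_{p_0}^{\pmax}x(\bar p)\,\phi_u(p)f(p)\,dp.
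\]
Take a sequence of grids with $\eps\to0$. The monotone functions $x$ and $y$ are
continuous outside a countable set, so bounded convergence replaces $\bar p$ by
$p$ in both integrals. This gives the upper term, and reflection gives the lower
one.
\end{proof}

\section{A special case: the linear update rule}

Let $\pi(p)=\lambda p_0+(1-\lambda)p$ with $\lambda\in[0,1]$, so that a smaller
$\lambda$ means stronger adverse selection. It is shown in~\cite[Section~4]{MMR}
that the no-trade gap shrinks as $\lambda$ grows, provided the virtual values are
monotone. Because our quotes are defined as maximizers, the usual comparison of
monotone comparative statics~\cite{Topkis} applies, and that proviso can be
dropped.

\begin{proposition}
For every distribution as in Section~\ref{sec:model} and every choice of
maximizers in Theorem~\ref{thm:main}, the length $p_1-p_2$ of the no-trade gap is
strictly decreasing in $\lambda$.
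\end{proposition}

\begin{proof}
Write $A_\lambda$ for $A$ under the parameter $\lambda$. Then
$A_\lambda=A_0+\lambda K$, where $K(t)=\int_t^{\pmax}(s-p_0)f(s)\,ds$ is strictly
decreasing on $[p_0,\pmax]$. Let $a$ and $a'$ be maximizers for
$\lambda<\lambda'$. Adding $A_\lambda(a)\ge A_\lambda(a')$ to
$A_{\lambda'}(a')\ge A_{\lambda'}(a)$ gives $K(a')\ge K(a)$, so $a'\le a$. By
Theorem~\ref{thm:main}, $a>p_0$ and $\lambda(a-p_0)f(a)=1-F(a)$, and likewise for
$a'$ and $\lambda'$. Hence $a'\ne a$. So the ask strictly falls with $\lambda$,
and by reflection the bid strictly rises.
\end{proof}

\section{Conclusion and future directions}

The proof separates the roles of the two conditions on the update rule. Step~1
uses that the update never overshoots the trader's report, and shows that no
schedule beats a single quote. Step~2 uses that the update is monotone, and
places that quote at a root of the virtual value.

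Inequality~\eqref{eq:round} holds for each trader separately, and its ladder
depends only on the AMM and the grid. It may therefore be useful when the
distribution of traders is unknown or must be learned. It does rely on prices
being linearly ordered. With several assets, optimal market makers can
bundle~\cite{CFP}, and it would be interesting to know whether rounding still
yields approximation guarantees for separate quotes.

\end{document}
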